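# Emergent Gravity: Can It Be Classical and Quiet?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hedrich (2009) argued that gravity may be intrinsically classical in a quantum world, provided that it emerges from a quantum substrate. The arguments against semi-classical gravity would then no longer apply. This paper determines what such a scenario has to predict in the Newtonian regime. 'Classical' is taken to mean that gravity cannot entangle systems more than a distance $\ell$ apart. The substrate couples linearly to the mass density, and it may have memory, dissipation and non-Gaussian statistics.

For any number of separated bodies, such a substrate is at least half as noisy as some local measurement-and-feedback model. For a single homogeneous ball of radius $R$, the least possible spectral density of the acceleration noise is

$$(1+o(1))\,\sqrt{\tfrac65}\;\frac{\hbar G}{R^3}\,\sqrt{\frac R\ell}\qquad(\ell/R\to0).$$

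Exponent and constant are both optimal. The best earlier general thresholds are of order $\hbar G/R^3$, so the improvement is by an unbounded factor. As a consequence, a substrate in thermal equilibrium with a bounded loss factor entangles across arbitrarily wide gaps.

## 1. Introduction: Emergence and the Arguments against Semi-Classical Gravity

The central argument of Hedrich (2009, Ch. 6) ends in an alternative. If quantum mechanics holds universally, gravity is either quantum or it is not fundamental. In the second case it could be a purely classical, collective effect of a quantum substrate. The objections to hybrid classical-quantum theories would then miss their target, since the underlying dynamics is not hybrid.

This argument does not say which substrates give a classical gravity, or what one would observe if they did. Emergence alone cannot decide the matter: phonons are emergent, and they transmit entanglement.

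I use the operational criterion behind the proposed table-top experiments, according to which a classical mediator does not entangle separated systems.[1] It leads to three results:

(1) An emergent classical gravity inherits the noise of a local hybrid theory, up to a factor 2 which does not depend on the number of bodies (Ch. 4).

(2) The noise on a *single* body exceeds the known thresholds by a factor of order $\sqrt{R/\ell}$. Ch. 5 gives an explicit bound for a cube. Ch. 6 gives the main result, the exact asymptotic minimum for a ball.

(3) Unless it is very large at short wavelengths, the noise spectrum of the potential must reach the order $k^{-4}$ at small wave numbers. This excludes a wide class of equilibrium substrates (Ch. 7).

---

[1] Cf. Bose et al. (2017), Marletto / Vedral (2017). For recent substrate models, see Carney et al. (2025), Tomizuka / Takeda (2026).

## 2. The Noise of Classical Gravity – What Is Known

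Let $S_a$ be the two-sided spectral density of one component of the random acceleration of a body. For white noise, $S_a=d\langle v_z^2\rangle/dt$.

(a) *Two-body thresholds:*

Kafri / Taylor (2013) showed that a force which does not entangle must be noisy. Fabiano et al. (2026) extended this to time-local, Galilean invariant dynamics. For two equal masses at distance $D$, their threshold is $S_a\ge2\hbar G/D^3$. For balls of radius $R$, this is at best $\hbar G/4R^3$. Comparing noise measurements with the direct detection of entanglement, they suggest that

> *"[...] neither option is parametrically easier in an actual experiment."* (Fabiano et al. (2026))

(b) *The floor for hybrid theories:*

Continuous Markovian hybrid theories obey a trade-off between decoherence and diffusion.[2] Their least noisy member is the Diósi-Penrose model, whose potential has the noise spectrum $4\pi\hbar G/k^2$. Without smearing, it gives $S_a=\hbar G/R^3$ for a ball and $S_a=4\pi\hbar G/3L^3$ for a cube of edge $L$.

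(c) *Hybrid theories that entangle:*

The Diósi-Penrose model is not classical in the operational sense.[3] Layton / Panella (2026) showed that it entangles two plates with interleaved branches, even without smearing. The stacks used below are many-plate relatives of their arrangement. For two bodies they also found

> *"[...] a one-to-one correspondence between absence of entanglement and the existence of an LOCC implementation [...]."* (Layton / Panella (2026))

Here LOCC stands for local operations and classical communication. Miki et al. (2026) obtain a corresponding determinant condition for two oscillators.

(d) *A local model:*

Tilloy / Diósi (2016, 2017) constructed a model which monitors the mass density locally and feeds the record back as a classical potential. This model, with a suitable smearing function, supplies the upper bound in Ch. 6. The new result is that no other non-entangling substrate does asymptotically better.

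---

[2] Cf. Tilloy / Diósi (2017), Oppenheim et al. (2023), Braccini et al. (2026).
[3] Cf. Trillo / Navascués (2025), Angeli / Carlesso (2025).

## 3. The Substrate and the Meaning of 'Classical'

A *pattern* is a smooth, real, compactly supported function $u$ with $\int u=0$. It describes a rearrangement of mass. I make three assumptions.

**(A) Linear coupling.** A rearrangement $\delta\mu$ of the mass density couples to the substrate through $\int\delta\mu\,\Phi$. The potential $\Phi$ may be any substrate operator, however composite. For weak coupling, the state of the matter is given to second order by the Dyson expansion around a fixed substrate state with $\langle\Phi\rangle=0$.

Write $\Phi(u,t)=\int u(\mathbf r)\Phi(\mathbf r,t)\,d^3r$. Noise and response at frequency $\omega$ are

$$S(u,v)=\tfrac12\int dt\,e^{i\omega t}\langle\{\Phi(u,t),\Phi(v,0)\}\rangle,\qquad \chi(u,v)=-\tfrac i\hbar\int_0^\infty dt\,e^{i\omega t}\langle[\Phi(u,t),\Phi(v,0)]\rangle .$$

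**(B) Symmetry and regularity.** The substrate state is stationary, homogeneous and isotropic, so that $S$ and $\chi$ are symmetric in $u,v$. Both are continuous and polynomially bounded in $\omega$, and

$$S(u):=S(u,u)=\int\frac{d^3k}{(2\pi)^3}\,S(k)\,|\hat u(\mathbf k)|^2 .\tag{1}$$

Here $S(k)\ge0$, and $k^2S(k)\,d^3k$ is a tempered measure.

**(C) Newton's law.** At the frequency considered, $V:=\mathrm{Re}\,\chi$ satisfies

$$V(u,v)=-G\iint\frac{u(\mathbf r)\,v(\mathbf r')}{|\mathbf r-\mathbf r'|}\tag{2}$$

whenever the supports of $u$ and $v$ are more than $\ell$ apart.

The frequency is fixed from now on. Nothing is assumed about higher correlation functions.

A *probe* is a two-level system with $\delta\mu\propto u\,\sigma_x$ for some pattern $u$. Gravity is **classical at resolution $\ell$** if it never entangles two initially uncorrelated groups of probes whose supports are more than $\ell$ apart.

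The starting point is a many-probe, frequency-resolved form of the usual second-order entanglement criterion.[4]

**Lemma.** *Assume (A)–(C), and let gravity be classical at resolution $\ell$. Give patterns $u_1,\dots,u_N$ signs $\varepsilon_i=\pm1$, such that patterns of opposite sign are more than $\ell$ apart. Put $S_{ij}=S(u_i,u_j)$ and $V_{ij}=V(u_i,u_j)$. Then, for all $a,b\in\mathbb R^N$,*

$$a\cdot Sa+b\cdot Sb\;\ge\;\hbar\sum_{i,j}(\varepsilon_i-\varepsilon_j)\,a_iV_{ij}b_j .\tag{3}$$

*Proof.* Write $\Phi_i(t)=\Phi(u_i,t)$. Take the interaction-picture coupling

$$\lambda\,w(t/T)\sum_i\big(\sigma_i^+e^{i\varepsilon_i\omega t}+\text{h.c.}\big)\Phi_i(t),$$

where $w$ is real, smooth and compactly supported, with $\int w^2=1$. Start the probes in the product state $|0\rangle$. Let $|i\rangle$ and $|ij\rangle$ be the states with the indicated probes flipped.

The final state $\rho$ is separable between the two groups, so its partial transpose is positive (Peres (1996)). Consider the block of this partial transpose on the states $|i\rangle$. Within one group its entries are, up to transposition and to order $\lambda^2$,

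$$\langle i|\rho|j\rangle=\frac{\lambda^2}{\hbar^2}\iint w(t/T)w(t'/T)\,e^{i\varepsilon_i\omega(t-t')}\langle\Phi_j(t')\Phi_i(t)\rangle .$$

For $\varepsilon_i=1$ and $\varepsilon_j=-1$ they are

$$\langle ij|\rho|0\rangle=-\frac{\lambda^2}{\hbar^2}\iint w(t/T)w(t'/T)\,e^{i\omega(t-t')}\langle\mathcal T\,\Phi_i(t)\Phi_j(t')\rangle .$$

Divide by $\lambda^2T/\hbar^2$, let $\lambda\to0$, and then let $T\to\infty$.

The first expression tends to $S_{ij}-\varepsilon_i\Gamma_{ij}$, where $\Gamma$ is half the Fourier transform of the commutator. In the second, use $\mathcal T\Phi_i\Phi_j=\frac12\{\Phi_i,\Phi_j\}+\frac12\mathrm{sgn}(t-t')[\Phi_i,\Phi_j]$. It tends to $-(S_{ij}+i\hbar V_{ij})$.

Now $S$ and $V$ are even in $\omega$, while $\Gamma$ is odd. Average the positive matrices obtained for $\omega$ and $-\omega$, and reverse the sign of the basis vectors of the second group. This gives

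$$\begin{pmatrix}S_{++}&S_{+-}+i\hbar V_{+-}\\ S_{-+}-i\hbar V_{-+}&S_{--}\end{pmatrix}\succeq0 .$$

Evaluation on the vector $a+ib$ gives (3). ∎

---

[4] Cf. Reznik (2003) for two detectors coupled to a field. For Markovian gravity, see Trillo / Navascués (2025), Fabiano et al. (2026).

## 4. Emergent Classical Gravity and Local Hybrid Theories

Let the $N$ patterns be pairwise more than $\ell$ apart. Set $V_{ii}=0$, and assume that no row of $V$ vanishes. All choices of signs are now allowed, and maximizing (3) over them gives

$$a\cdot Sa+b\cdot Sb\;\ge\;\hbar\sum_i\big|a_i(Vb)_i-b_i(Va)_i\big| .\tag{4}$$

Compare this with a local hybrid model. Probe $i$ is monitored with back-action noise $s_i>0$ and imprecision $\hbar^2/4s_i$. Its record acts on probe $j$ with gain $V_{ji}$, and on probe $i$ itself with some real gain $w_i$. The model has the mutual response $V$ and the noise form

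$$Q_{s,w}(a)=\sum_i\Big[s_ia_i^2+\frac{\hbar^2}{4s_i}\big((Va)_i+w_ia_i\big)^2\Big].$$

**Theorem 1.** *If (4) holds, there are $s,w$ such that $Q_{s,w}(a)\le2\,a\cdot Sa$ for all $a$. No constant smaller than 2 works for all $N$ and all symmetric matrices $S,V$ obeying (4).*

*Proof.*[5] Let $\mathcal K$ be the set of symmetric matrices $M$ which dominate some $Q_{s,w}$. It is convex, because $Q_{s,w}(a)$ is jointly convex in $(s,w)$. It is closed, because the inequalities $s_i+\hbar^2w_i^2/4s_i\le M_{ii}$ and $\hbar^2V_{ij}^2/4s_i\le M_{jj}$ confine $(s,w)$ to a compact set when $M$ is bounded.

Suppose $2S\notin\mathcal K$. Then some symmetric $Z$ satisfies $2\,\mathrm{tr}\,SZ<\inf_{\mathcal K}\mathrm{tr}\,MZ$. Since $\mathcal K$ is stable under adding positive matrices, $Z\succeq0$.

Let $a,b$ be independent centred Gaussian vectors with covariance $Z$. Let $\Delta_i^2$ be the determinant of the covariance matrix of the pair $(a_i,(Va)_i)$. Minimizing $\mathbb E\,Q_{s,w}(a)$ first over $w$ and then over $s$ gives

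$$\inf_{\mathcal K}\mathrm{tr}\,MZ=\hbar\sum_i\Delta_i .\tag{5}$$

A $2\times2$ matrix with independent standard Gaussian entries has mean absolute determinant 1. Hence $\mathbb E|a_i(Vb)_i-b_i(Va)_i|=\Delta_i$. Averaging (4) gives $2\,\mathrm{tr}\,SZ\ge\hbar\sum_i\Delta_i$, a contradiction.

For the second claim, take $n$ pairs of probes, with $\hbar V_{ij}=1$ inside a pair and $0$ otherwise. Embed $\mathbb R^p$ in $\mathbb R^{2n}$ by a standard Gaussian matrix $E$, and fix $\delta>0$. Put $a=Ec$ and $b=Ec'$. By the uniform law of large numbers, the right side of (4) is at most $(1+\delta)n(|c|^2+|c'|^2)$ for large $n$.

Let $S$ be the form $(1+2\delta)n|c|^2$ on the range of $E$, and a large multiple of the identity on its orthogonal complement. By compactness, (4) then holds everywhere.

For $Z=EE^{T}$ one has $\mathrm{tr}\,SZ=(1+2\delta)np$. On the other hand, $\sum_i\Delta_i/2n\to p-1$, the mean area spanned by two Gaussian vectors in $\mathbb R^p$. By (5), the constant is at least $2(p-1)/((1+2\delta)p)$, which is arbitrarily close to 2. ∎

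---

[5] The Gaussian averaging is the device used for the little Grothendieck inequality; cf. Pisier (2012).

## 5. The Noise of a Single Body – The Elementary Argument

The force on a homogeneous body $B$ is $-\rho\int_B\nabla\Phi$. Its acceleration noise is therefore given by (1) with $u=\partial_z1_B/|B|$.

This $u$ is concentrated on the surface of the body. Many translates of a surface can be mutually separated even when the bodies themselves would overlap. By (A), a thin probe with pattern $u$ feels the same noise as the whole body. So one body is subject to the constraints of many probes.

**Proposition.** *Assume (A)–(C), and let gravity be classical at resolution $\ell$. For a homogeneous cube of edge $L>9\ell/2$,*

$$S_a\;\ge\;\frac{2\pi}9\,\frac{\hbar G}{L^3}\,\sqrt{\frac{2L}\ell-9}\;.\tag{6}$$

*Proof.* Here $u$ consists of two square sheets of opposite sign. Choose $\ell<d<2L/9$. For $|jd|<L/3$, let $u_j$ be the translate of $u$ by $jd$ along $z$. These patterns are pairwise more than $\ell$ apart. They can be smoothed with a narrow radial mollifier, which does not increase $S(u_j)$ and, by Newton's shell theorem, does not change $V_{ij}$ for $i\ne j$.

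Put $W=\sum_{j\ne0}V_{0j}^2$. In (3), choose independent random signs, $b_j=\delta_{j0}$, $a_0=0$, and $a_j=t\varepsilon_jV_{0j}$ for $j\neq0$. Averaging removes all cross-correlations of the noise and leaves $t^2WS_a+S_a\ge\hbar tW$ for every $t$. Hence

$$S_a^2\ge\hbar^2W/4 .$$

Let $A$ be the indicator function of the square. For a translation by $0\le z\le L$, the expression (2) equals $-U(z)$, where

$$U(z)=\frac G{L^6}\int\frac{d^2\kappa}{(2\pi)^2}|\hat A(\kappa)|^2\,\frac{2\pi}\kappa\Big[2e^{-\kappa z}-e^{-\kappa(L+z)}-e^{-\kappa(L-z)}\Big].$$

Cubic symmetry gives $U(0)=4\pi G/3L^3$. Since $e^{-\kappa z}+e^{-\kappa L}\sinh\kappa z\le1$, Plancherel's theorem gives $U'\ge-4\pi G/L^4$. Therefore $U(z)\ge U(0)(1-3z/L)$.

The trapezoidal rule overestimates the integral of a convex function, so

$$\sum_{j\ne0}(1-3|j|d/L)_+^2\ge\frac{2L}{9d}-1 .$$

Insert this into $W$ and let $d\to\ell$. ∎

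For $L=46$ mm and $\ell=50\ \mu$m, (6) gives $S_a>29\,\hbar G/L^3$. The Diósi-Penrose value is $4.2\,\hbar G/L^3$. The proof uses Newton's law only at distances below $3L$.

## 6. The Exact Noise Floor for a Ball

For a homogeneous ball of radius $R$, (1) gives

$$S_a=\frac1{6\pi^2}\int_0^\infty k^4F(kR)^2S(k)\,dk,\qquad F(x)=\frac{3(\sin x-x\cos x)}{x^3}.\tag{7}$$

I shall use $\int_0^\infty F^2=3\pi/5$. This is equivalent to the familiar value $6/5R$ of the mean inverse distance in a ball.

**Theorem 2.** *Let $S_{\min}(R,\ell)$ be the infimum of (7) over all substrates which obey (A)–(C) and are classical at resolution $\ell$. For $\ell<2R$,*

$$S_{\min}(R,\ell)\le\sqrt{\frac65}\;\frac{\hbar G}{\sqrt{R^5\ell}},$$

*and the ratio of the two sides tends to 1 as $\ell/R\to0$.*

*Proof of the upper bound.* Let $\sigma$ be the uniform probability measure on a sphere of diameter $\ell$. Take the local model of Tilloy and Diósi with this smearing. It monitors $\sigma*\delta\mu$ independently at every point, and applies the $\sigma$-smeared Newtonian potential of the record.[6]

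No sphere of diameter $\ell$ meets both groups of probes. The dynamics is therefore LOCC and cannot entangle. The shell theorem gives (C). The noise spectrum is

$$S(k)=\hat\sigma(k)^2\Big(s+\frac{(2\pi\hbar G)^2}{s\,k^4}\Big),$$

where $s>0$ is free. Thus $S_a=sI_1+(2\pi\hbar G)^2I_2/s$, with

$$I_1=\frac{\|\nabla(\sigma*1_B)\|^2}{3|B|^2},\qquad I_2\le\frac1{6\pi^2}\int_0^\infty F(kR)^2dk=\frac1{10\pi R}.$$

For $|r-R|<\ell/2$, the function $\sigma*1_B$ equals $(R^2-(r-\ell/2)^2)/2\ell r$. Elsewhere it is 0 or 1. Integration gives $\|\nabla(\sigma*1_B)\|^2=4\pi R^2/\ell-2\pi\ell/3$, so $I_1\le3/(4\pi R^4\ell)$. The best choice of $s$ gives $S_a=4\pi\hbar G\sqrt{I_1I_2}$, and the bound follows. ∎

*Proof of the lower bound.* The Lemma will be applied to a stack of sheets, distributed at random between the two groups. One test pattern will feel essentially only the long-wave part of (7), and the other only the short-wave part. Care is needed because $S(k)$ may be arbitrarily large near the zeros of $F$, where the ball does not feel it.

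Use units with $R=\hbar=G=1$, and assume $S_a<\infty$. Fix $0<\delta<1/8$. Constants $C$, and the meaning of '$\ell$ small', depend on $\delta$ but never on the substrate. Put

$$d\nu=\frac{k^4F(k)^2S(k)}{6\pi^2}\,dk,\qquad k_*=\frac\delta{2\ell}.$$

Let $\nu_<$ and $\nu_>$ be the masses of $\nu$ below and above $k_*$. Then $S_a=\nu_<+\nu_>$.

**(a) Two smooth profiles.** Choose $K\ge1$ and $\theta\in C_c^\infty(0,K)$ with $0\le\theta\le1$ and $\int\theta^2F^2\ge(1-\delta)3\pi/5$. Choose $0<\eta<\frac13\sin(\delta/2)$ so small that

$$c^2\le(1+\delta)(c-3\eta)^2\quad\text{for all }c\ge\sin(\delta/2).\tag{8}$$

Let $\beta$ be a smooth, real, even function on the unit sphere, with mean square 1 and support in the band $|k_z|/k\le\eta/K$. Define real Schwartz functions $g$ and $f$ by

$$\hat g=\tfrac1{\sqrt3}\,\theta(k)\,kF(k)\,\beta(\mathbf k/k),\qquad \hat f=-4\pi\hat g/k^2 .$$

So $f$ is the Newtonian potential of $g$. Both transforms are supported in $k\le K$, $|k_z|\le\eta$. For small $\ell$ we have $K<k_*$, and

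$$S(g)=\int\theta^2d\nu\le\nu_<,\qquad \|f\|^2=\tfrac83\int\theta^2F^2\ge(1-\delta)\tfrac{8\pi}5 .\tag{9}$$

**(b) The stack.** Let $m$ be an integer with $2(1-2\delta)/\ell\le m<2(1-\delta)/\ell$, to be selected in step (f). Put $d=2/m$.

Fix a smooth probability density $\phi_0$ supported in $[-\frac12,\frac12]$, and let $\phi(z)=\phi_0(z/\delta d)/\delta d$. For $j\in\mathbb Z$, define

$$f_j(\mathbf r)=d\,f(\mathbf r_\perp,jd)\,\phi(z-jd),\qquad g_j(\mathbf r)=d\,g(\mathbf r_\perp,jd)\,\phi(z-jd).$$

Different sheets are at least $(1-\delta)d>\ell$ apart.

**(c) The signs.** Cut $\mathbb Z$ into blocks of length $2m$, with a uniformly random offset. Fill the first half of each block with independent signs, and repeat them in the second half.

The resulting sequence $\varepsilon_j$ is stationary. Its correlation is $\frac12$ at lags $\pm m$, and zero at all other nonzero lags. Its spectral density, as a function of period $2\pi/d$, is therefore $1+\cos(mdq)=2\cos^2q$. This matches the oscillation of $k^4F^2\approx9\cos^2k$.

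Next, filter out the long waves and the neighbourhoods of the zeros. Let $h_0$ be smooth, even and $2\pi$-periodic, with values in $[0,1]$. Let it vanish on $[-\delta,\delta]$ and have mean at least $1-\delta$. Put

$$h(q)=h_0(2q-\pi)\,h_0(qd)=\sum_nh_ne^{-iqnd},\qquad \xi_j=\sum_nh_n\varepsilon_{j-n}.$$

The sum $\sum|h_n|$ is at most the square of the corresponding sum for $h_0$, so it is bounded independently of $m$.

The bounded sequence $\xi$ has spectral density $P(q)=2h(q)^2\cos^2q$. This vanishes unless

$$|\cos q|\ge\sin(\delta/2)\quad\text{and}\quad|q|\ge\delta/d .\tag{10}$$

The numbers $c_j=\mathbb E\,\xi_0\varepsilon_j$ satisfy $\sum|c_j|\le C$. Moreover, $c_0$ is the mean of $2h\cos^2q$, so $c_0\ge1-4\delta$.

**(d) The coupling.** Put $X=\sum\xi_jf_j$ and $Y=\sum g_j$. Let $v_{ij}$ be the Newtonian expression (2) for the pair $f_i,g_j$. Give both $f_j$ and $g_j$ the sign $\varepsilon_j$. For every realization and every real $t$, the Lemma gives

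$$t^2S(X)+S(Y)\ge t\sum_{i,j}(\varepsilon_i-\varepsilon_j)\,\xi_i\,v_{ij}.\tag{11}$$

The infinite stack is justified as follows. The transforms $\hat f,\hat g$ vanish near the $k_z$-axis, so $f$ and $g$ are transverse Laplacians of Schwartz functions. Cutting those Schwartz functions off at a large radius leaves finitely many compact sheets, each with zero total mass. Both sides of (11) converge as the cutoff is removed, the left side by (B).

The mean of the sum in (11) is $\sum_{i,j}(c_0-c_{j-i})v_{ij}$. Since $1/|\mathbf r_\perp|$ is locally integrable in the plane,

$$|v_{ij}|\le Cd^2(1+|id|)^{-2}(1+|jd|)^{-2}.$$

The terms containing $c_{j-i}$ therefore sum to $O(d)$. The Riemann sum $\sum v_{ij}$ tends to $-\iint f(\mathbf r)g(\mathbf r')/|\mathbf r-\mathbf r'|=\|f\|^2$.

So, for small $\ell$, the mean is at least $(1-5\delta)\|f\|^2$. Averaging (11) and optimizing $t$ gives

$$4\,S(Y)\;\mathbb E\,S(X)\ge(1-5\delta)^2\|f\|^4 .\tag{12}$$

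Both factors on the left are finite, as the next two steps show.

**(e) The noise of $X$.** Write $\mathbf k=(\kappa,q)$. Poisson summation, whose terms have disjoint supports here, gives

$$\mathbb E|\hat X(\kappa,q)|^2=|\hat\phi(q)|^2\,\frac d{2\pi}\int_{-\eta}^{\eta}P(q-p)\,|\hat f(\kappa,p)|^2\,dp .$$

Suppose that $P(q-p)\ne0$, $|p|\le\eta$ and $|\kappa|\le K$. For small $\ell$, (10) implies

$$k>k_*,\qquad 1/k\le\eta,\qquad \big|k-|q-p|\big|\le2\eta,\qquad k/|q|\le1+\delta .$$

Hence $k^2|F(k)|/3\ge|\cos k|-1/k\ge|\cos(q-p)|-3\eta$. By (8),

$$P(q-p)\le\tfrac29(1+\delta)\,k^4F(k)^2 .$$

At fixed $\kappa$ and $p$, change variables from $q$ to $k$, counting both signs of $q$. This gives $\int P(q-p)S(k)\,dq\le(1+\delta)^2\frac{8\pi^2}3\nu_>$. Since $|\hat\phi|\le1$,

$$\mathbb E\,S(X)\le(1+\delta)^2\,\frac{4\pi d}3\,\|f\|^2\,\nu_> .\tag{13}$$

**(f) The noise of $Y$.** Poisson summation gives $\hat Y=\hat\phi(q)\sum_n\hat g(\kappa,q-\pi mn)$, again with disjoint supports. By (9), the term $n=0$ contributes at most $\nu_<$ to $S(Y)$.

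Let $J_r=[\pi r-\frac12,\pi r+\frac12]$. On the support of a term with $n\ne0$, for small $\ell$,

$$k\in J_{m|n|},\qquad k^4F^2\ge1,\qquad |\hat\phi(q)|\le C/|n|.$$

These terms together contribute at most $C\sum_{n\ge1}n^{-2}\nu(J_{mn})$.

For fixed $n$, the intervals $J_{mn}$ with different $m$ are disjoint and lie above $k_*$. There are at least $\delta/\ell$ admissible values of $m$. Averaging over them shows that one of them satisfies

$$S(Y)\le\nu_<+C\ell\,\nu_> .\tag{14}$$

**(g) Conclusion.** Use this value of $m$. Insert (13), (14) and (9) into (12), and recall that $d\le\ell/(1-2\delta)$. The result is

$$4\,(\nu_<+C\ell\nu_>)\,\nu_>\;\ge\;\frac6{5\ell}\cdot\frac{(1-5\delta)^2(1-\delta)(1-2\delta)}{(1+\delta)^2}.\tag{15}$$

The left side is at most $(1+C\ell)^2S_a^2$. All estimates are uniform in the substrate. Let $\ell\to0$, then $\delta\to0$, and restore the units. ∎

To leading order, this floor is $\sqrt{6R/5\ell}$ times the Diósi-Penrose value, and $4\sqrt{6R/5\ell}$ times the two-body threshold of Ch. 2.

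---

[6] The model can be written as a quantum substrate. Take white-noise fields with $[\alpha(\mathbf r,t),\gamma(\mathbf r',t')]=i\hbar\,\delta(\mathbf r-\mathbf r')\delta(t-t')$, in the Gaussian state with spectra $s$ and $\hbar^2/4s$. With $V_N=-G/r$, put $\Phi(t)=\sigma*\alpha(t)-V_N*\sigma*\gamma(t-\tau)/\cos\omega\tau$. The outgoing field $\gamma$ serves as the classical record. The spectrum in the text is the limit of vanishing delay $\tau$, which suffices for an infimum. The surface scaling of the first noise term is known from collapse models; cf. Vinante et al. (2019).

## 7. Which Substrates Give a Classical Gravity?

**Corollary.** *Assume (A)–(C), and let $S(k)$ be integrable with respect to $dk$ at large $k$. If gravity is classical at resolution $\ell$, then*

$$\liminf_{R\to\infty}R\,S_a(R)>0\qquad\text{and}\qquad\limsup_{k\to0}k^4S(k)>0 .$$

*Proof.* Fix $\delta=1/10$. With the units restored, (15) reads

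$$(\nu_<+C\ell\nu_>/R)\,\nu_>\ge c\,\hbar^2G^2/(R^5\ell)$$

for large $R$, with $c>0$. The dividing wave number $k_*$ does not depend on $R$.

For $kR\ge1$ one has $k^4F(kR)^2\le36/R^4$. Hence $\nu_>=O(R^{-4})$, and so $\nu_<\ge c'/R$ for large $R$, with $c'>0$. This proves the first claim. If $k^4S(k)$ tended to zero as $k\to0$, then (7) and $\int F^2<\infty$ would give $\nu_<=o(1/R)$. This proves the second. ∎

A short-range modification of Newton's law does not avoid this conclusion. Replace $1/r$ in (2) by $\zeta(r)/r$, with $\zeta$ bounded and tending to 1 at infinity. Only step (d) is affected. The bound on $v_{ij}$ persists. For any length $r_0$, the sum $\sum v_{ij}$ changes by at most a constant times $(r_0+\ell)/R+\sup_{r>r_0}|\zeta-1|$, which can be made arbitrarily small for large $R$. The Corollary therefore covers Gaussian smearing as well.

Now consider a substrate in thermal equilibrium at temperature $T\ge0$, at a frequency $\omega>0$. The fluctuation-dissipation theorem gives

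$$S(k)=\hbar\coth(\hbar\omega/2k_BT)\,|\mathrm{Im}\,\chi(k)| .$$

Suppose that the loss factor is bounded, meaning that $|\mathrm{Im}\,\chi(k)|$ is at most some constant times the Newtonian response $4\pi G/k^2$. Then $S(k)=O(k^{-2})$, and the Corollary applies. *Under (A)–(C), such a substrate is not classical at any resolution, whatever its temperature and its constituents.*

## 8. Emergent Gravity and the Question of Quantum Properties

The results have definite limits. Assumption (A) excludes models whose noise is generated by the individual particles present, such as that of Khosla / Nimmrichter (2018). For those, the two-body thresholds remain the relevant ones. The present class is thus narrower than that of Fabiano et al. in its coupling, and wider in allowing memory and dissipation. It includes the continuous hybrid dynamics studied by Braccini et al. and by Layton and Panella.

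Matter has been treated as continuous, and the probes are ideal. Theorem 2 and the Corollary use Newton's law at arbitrarily large distances, which the Proposition does not. Hybrid models with nonlocal monitoring can stay below the floor, but then they entangle. The floor also remains several orders of magnitude below present experimental sensitivity.

Within these limits, Hedrich's alternative becomes quantitative. A classical Newtonian gravity can emerge from a quantum substrate, as the model of Ch. 6 shows. But it is subject to the noise constraints of local hybrid theories: within a factor 2 for any set of separated probes, and with asymptotically the same constant for a ball. A single ball found to be quieter than this floor would show that gravity, whether emergent or fundamental, can entangle across the distance $\ell$.
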